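\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{corA}{Corollary A}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\begin{document}

\title{Duality between the pseudoeffective and the movable cone of a K\"ahler foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cone of pseudoeffective basic classes of a taut, transversely K\"ahler foliation on a compact manifold is dual to its movable cone. We also prove the transcendental Morse inequality for differences of nef basic classes and the differentiability of the volume. This extends the theorems of Witt Nystr\"om and Tosatti to leaf spaces that need not be Hausdorff, such as those of irregular Sasakian manifolds. As a corollary we describe numerically the pseudoeffective cone of a Vaisman manifold. The proofs of Witt Nystr\"om and Tosatti use closed positive currents with small support, which a foliation may lack. We replace them by one smooth Monge--Amp\`ere equation and a matrix inequality.
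\end{abstract}

\maketitle

\section{Introduction}

Boucksom--Demailly--P\u aun--Peternell conjectured in \cite{BDPP} that a $(1,1)$-class on a compact K\"ahler manifold contains a closed positive current exactly when it is nonnegative on all movable classes. They proved this for divisor classes on projective manifolds. Witt Nystr\"om \cite{WN} treated all classes on projective manifolds, and Tosatti \cite{Tos} has recently proved the full conjecture.

K\"ahler geometry also occurs transversally to foliations. The main example is the Reeb foliation of a Sasakian manifold. Its leaf space is usually not Hausdorff, but it still has a Hodge theory, intersection numbers and a Calabi--Yau theorem. We show that the duality theorem holds in this generality.

Let $\F$ be a transversely holomorphic foliation of complex codimension $n\ge2$ on a compact connected oriented manifold $M$. A function, form, current or coherent ideal is \emph{basic} if in each foliation chart it is pulled back from the transversal. We call $\F$ a \emph{K\"ahler foliation} if it has a basic K\"ahler form $\omega$ and is taut, that is, its basic cohomology in degree $2n$ is nonzero. Tautness is what makes intersection numbers available. Examples include compact K\"ahler manifolds foliated by points, unitary frame bundles of compact effective K\"ahler orbifolds, Sasakian manifolds and Vaisman manifolds.

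Write $H^{p,p}_\R(\F)$ for the real basic cohomology of type $(p,p)$. A class in $H^{1,1}_\R(\F)$ is \emph{K\"ahler} if it contains a basic K\"ahler form, and \emph{nef} if it is a limit of K\"ahler classes. A class $\{\theta\}$ is \emph{pseudoeffective} if there is a basic $\theta$-psh function. These classes form a closed convex cone $\mathcal E$, whose interior points are called \emph{big}. We write $\beta\le\alpha$ when $\alpha-\beta\in\mathcal E$.

A \emph{modification} $\mu:(\tilde M,\tilde\F)\to(M,\F)$ is a finite composition of transverse blow-ups of basic complex submanifolds. We will see that $\tilde\F$ is again a K\"ahler foliation. The \emph{movable cone} $\mathcal M\subset H^{n-1,n-1}_\R(\F)$ is the closed convex cone generated by the classes $\mu_*(\beta_1\cdots\beta_{n-1})$, where the $\beta_i$ are K\"ahler classes on a modification.

\begin{thmA}
For every K\"ahler foliation, the cones $\mathcal E$ and $\mathcal M$ are dual under the intersection pairing.
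\end{thmA}

This has a consequence for non-K\"ahler manifolds. Recall that a Vaisman manifold is a locally conformally K\"ahler manifold with nonzero parallel Lee form. A compact one carries a canonical K\"ahler foliation by complex curves.

\begin{corA}
Let $X$ be a compact connected Vaisman manifold of dimension at least three. A class in $H^{1,1}_{BC}(X,\R)$ contains a closed positive current if and only if it has a basic representative which is nonnegative on the movable cone of the canonical foliation.
\end{corA}

As in \cite{BDPP,WN}, duality is deduced from a lower bound for volumes.

\begin{definition}
The \emph{volume} $\vol(\alpha)$ of $\alpha\in H^{1,1}_\R(\F)$ is the supremum of $(\beta^n)$ over all modifications $\mu$ and all K\"ahler classes $\beta\le\mu^*\alpha$. It is zero if there is no such $\beta$.
\end{definition}

\begin{thmB}
If $\alpha$ and $\beta$ are nef classes on a K\"ahler foliation, then
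$$\vol(\alpha-\beta)\ge(\alpha^n)-n(\alpha^{n-1}\cdot\beta).$$
\end{thmB}

The key estimate concerns smooth forms only. Here $\int_\F$ is the integral of basic forms recalled in Section \ref{prel}, and a Hermitian form is a smooth positive definite $(1,1)$-form, not necessarily closed.

\begin{prop}\label{key}
Let $\alpha$ be a K\"ahler class and $B$ a basic K\"ahler form with class $\beta$. Assume that $v:=(\alpha^n)-n(\alpha^{n-1}\cdot\beta)>0$. Then for every basic Hermitian form $h$ there is a basic K\"ahler form $A\in\alpha$ such that
$$\int_\F(A-B)\wedge h^{n-1}\ge v^{1/n}\Big(\int_\F h^n\Big)^{1-1/n}.$$
\end{prop}

Theorem B also determines the first variation of the volume, and with it the interior of the movable cone.

\begin{thmC}
Let $\alpha$ be big, and let $\beta_j\le\mu_j^*\alpha$ be K\"ahler classes on modifications with $(\beta_j^n)\to\vol(\alpha)$. Then $\mu_{j*}(\beta_j^{n-1})$ converges to a class $\langle\alpha^{n-1}\rangle$ depending only on $\alpha$. The volume is $C^1$ on the big cone, and
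$$\frac{d}{dt}\Big|_{t=0}\vol(\alpha+t\gamma)=n\langle\alpha^{n-1}\rangle\cdot\gamma,\qquad \vol(\alpha)=\langle\alpha^{n-1}\rangle\cdot\alpha .$$
\end{thmC}

\begin{thmD}
Every class in the interior of $\mathcal M$ equals $\langle\alpha^{n-1}\rangle$ for some big class $\alpha$.
\end{thmD}

\begin{remark}
The most ambitious statement in this subject is \cite[Conjecture 10.1]{BDPP}, which predicts Morse inequalities on arbitrary compact complex manifolds. We fall short of it. Our results extend the K\"ahler theory, and the proofs need a closed transverse K\"ahler form.
\end{remark}

\subsection{Related work}

When the leaves are points, Theorems A, B and C are due to Witt Nystr\"om \cite{WN} in the projective case and to Tosatti \cite{Tos} in general. They follow the algebraic results of \cite{BDPP} and of Boucksom--Favre--Jonsson \cite{BFJ}. Theorem D and its variational proof go back to Lehmann--Xiao \cite{LX}. The stronger Morse inequality for curvature integrals, studied by Liu--Ma--Marinescu--Qin \cite{LMMQ}, is not considered here.

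Witt Nystr\"om subtracts $\beta$ by means of an ample divisor. Tosatti uses a current supported on a Lebesgue null set, built by changing a K\"ahler potential in small balls. Neither is available for a general foliation, because continuous basic functions are constant on leaf closures. For a linear foliation of a torus with dense leaves, every basic current is a constant form.

Our estimate develops the method of Chiose \cite{Ch}, Xiao \cite{Xi} and Popovici \cite{Po}, who solve a Monge--Amp\`ere equation depending on a test metric in order to prove that $\alpha-\beta$ is big. The idea of obtaining a lower bound on the determinant of a current by convex separation is taken from \cite{Tos}. The new point relative to these papers is that the equation
$$A^n=h^n+nB\wedge h^{n-1}$$
gives the sharp bound with no concentration of mass. Section \ref{reg} adapts Demailly's regularization \cite{Dem} so that it commutes with holonomy. Appendix \ref{app} follows \cite{BDPP,BFJ} and Boucksom's appendix to \cite{WN}.

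\section{Preliminaries}\label{prel}

\subsection{Basic cohomology and $\theta$-psh functions}

Let $p$ be the real dimension of the leaves. By theorems of Masa \cite{Ma} and Rummler \cite{Ru}, tautness is equivalent to the existence of a $p$-form $\chi$, positive on the leaves, such that
\begin{equation}\label{rummler}
d\chi(v_1,\dots,v_p,\cdot)=0\quad\text{whenever }v_1,\dots,v_p\text{ are tangent to }\F.
\end{equation}
We fix $\chi$ and put $\int_\F\eta:=\int_M\eta\wedge\chi$. If $\eta$ is a basic current of degree $2n-1$, then $\eta\wedge d\chi=0$, so $\int_\F d\eta=0$. This defines intersection numbers. We normalize $dd^c=\frac{i}{2\pi}\partial\bar\partial$.

\begin{thm}[El Kacimi-Alaoui \cite{EK}]\label{EK}
The basic cohomology of a K\"ahler foliation is finite dimensional and satisfies Poincar\'e duality, the Hodge decomposition and the $dd^c$-lemma. If $\alpha$ is a K\"ahler class and $\nu$ is a smooth strictly positive basic $(n,n)$-form with $\int_\F\nu=(\alpha^n)$, then there is a basic K\"ahler form $A\in\alpha$ with $A^n=\nu$.
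\end{thm}

Choosing K\"ahler forms with proportional top powers and using Minkowski's determinant inequality, we get
\begin{equation}\label{BM}
((\beta_1+\beta_2)^n)^{1/n}\ge(\beta_1^n)^{1/n}+(\beta_2^n)^{1/n}
\end{equation}
for K\"ahler classes, and hence for nef classes.

Let $\theta$ be a smooth closed real basic $(1,1)$-form. A basic function $\varphi$ is \emph{$\theta$-psh} if on each transversal $\varphi+\rho$ is plurisubharmonic, and not identically $-\infty$, whenever $dd^c\rho=\theta$. Since $M$ is compact and connected, the local compactness theorem for psh functions shows that the basic $\theta$-psh functions with supremum zero form a compact subset of $L^1(M)$. In particular $\mathcal E$ is closed.

A pseudoeffective class has nonnegative intersection with any $n-1$ nef classes. Replacing one factor at a time gives
\begin{equation}\label{mono}
0\le(\beta_1\cdots\beta_n)\le(\beta_1'\cdots\beta_n')\quad\text{for nef classes }\beta_i\le\beta_i'.
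\end{equation}

\subsection{Testing positivity}

By compactness there is an $r>0$ such that the geodesic balls of radius at most $10r$ in the transversals are well defined about every point of $M$. Changes of chart identify them by holomorphic isometries that preserve all basic objects. We take $r$ so small that these balls are strictly pseudoconvex and lie in finitely many fixed coordinate balls. A construction on transversals that is intrinsic and only involves distances less than $10r$ therefore produces basic objects.

\begin{lem}\label{test}
A real basic $(1,1)$-current $R$ is positive if $\int_\F R\wedge h^{n-1}\ge0$ for every basic Hermitian form $h$.
\end{lem}

\begin{proof}
We use the standard averaging over leaf closures, as in \cite{PR}. Let $\Omega$ be a smooth positive definite transverse $(n-1,n-1)$-form, not necessarily basic. Let $P\to M$ be the bundle of transverse unitary frames. By Molino's theorem \cite{Mo}, the closures of the lifted leaves are the fibres of a $U(n)$-equivariant fibre bundle $P\to W$. Transverse forms are equivariant vector-valued functions on $P$, and the smooth basic forms are those constant on the fibres of $P\to W$.

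Equip $P$ with the $U(n)$-invariant measure lying over $\omega^n\wedge\chi$, and replace $\Omega$ by its conditional mean on each fibre. The result is smooth, basic and positive definite, so it equals $h^{n-1}$ for a unique basic Hermitian form $h$. By construction
$$\int_MS\wedge\Omega\wedge\chi=\int_\F S\wedge h^{n-1}$$
for all smooth basic $(1,1)$-forms $S$. Convolution with a radial kernel, using the transverse exponential map and parallel transport, exhibits $R$ as a weak limit of smooth basic forms. So the identity holds for $S=R$. Hence $\int_MR\wedge\Omega\wedge\chi\ge0$ for all $\Omega$, which means that $R\ge0$.
\end{proof}

\subsection{Modifications}

Let $Z\subset M$ be a closed submanifold which in each chart $L\times T$ is of the form $L\times Z_T$, with $Z_T\subsetneq T$ a complex submanifold. Its transverse blow-up is glued from the charts $L\times\mathrm{Bl}_{Z_T}T$. It is compact, connected and oriented. The form $\mu^*\chi$ is positive on its leaves and satisfies \eqref{rummler}, and we always integrate against this form.

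Hironaka's theorem has a canonical form, due to Bierstone--Milman \cite{BiM}. Over a relatively compact set, a nonzero coherent ideal becomes invertible after finitely many blow-ups with smooth centres, and these centres are the maximum loci of an invariant preserved by local isomorphisms. Apply this to the disjoint union of the transversals of a finite atlas. For a basic ideal the centres are invariant under holonomy, so we obtain the following.

\begin{thm}\label{princ}
For each nonzero basic coherent ideal $\mathcal I$ there is a modification $\mu$ with $\mu^{-1}\mathcal I\cdot\mathcal O=\mathcal O(-D)$, where $D$ is an effective basic divisor.
\end{thm}

A class $\alpha$ is pseudoeffective if and only if $\mu^*\alpha$ is. Indeed, psh functions pull back, and they extend across analytic sets of codimension two. We define $\mu_*$ as the transpose of $\mu^*$.

\section{Regularization of basic currents}\label{reg}

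Demailly glues finitely many local Bergman kernels, and the result need not be basic. We instead integrate the kernels of all transverse balls of radius $3r$.

We use the construction in two cases:
\begin{enumerate}
\item[(a)] $\varphi$ is basic and $\theta$-psh, and $\mathcal I$ is the ideal of germs $f$ with $|f|^2e^{-\varphi}$ locally integrable;
\item[(b)] $\theta=0$, $\varphi=0$, and $\mathcal I$ is the ideal of a basic complex submanifold.
\end{enumerate}
Write $\theta=dd^c\rho$ on a transversal. Let $H_x$ be the Hilbert space of sections of $\mathcal I$ on $B(x,3r)$ with
$$\|f\|^2=\int_{B(x,3r)}|f|^2e^{-\varphi-\rho}\omega^n<\infty .$$
Let $K_x=\sum|f_l|^2$ for an orthonormal basis $(f_l)$. The function $K_xe^{-\rho}$ does not depend on $\rho$. By normal families, $K_x(y)$ is upper semicontinuous in $x$.

Fix a smooth function $0\le\tau(x,y)\le1$ of the distance $d(x,y)$, equal to $1$ when $d\le r/2$ and to $0$ when $d\ge r$. Then
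\begin{equation}\label{sigma}
\sigma(y):=e^{-\rho(y)}\int\tau(x,y)^2K_x(y)\,\omega^n(x)
\end{equation}
defines a basic function. The integral is taken in a transversal.

\begin{lem}\label{smooth}
Let $\mu$ be a modification with $\mu^{-1}\mathcal I\cdot\mathcal O=\mathcal O(-D)$, and let $s$ be a local equation of $D$. Then $\mu^*\sigma/|s|^2$ is smooth and strictly positive.
\end{lem}

\begin{proof}
The space $H_x$ generates $\mathcal I$. In case (a) this is part of the proof of Nadel's coherence theorem (see \cite[Chapter 5]{Dem2}). In case (b) it follows from Cartan's Theorem A on a larger ball. So the holomorphic functions $\mu^*f_l/s$ have no common zero.

Work near a point over $y_0$, and let $x$ range over $B(y_0,3r/2)$. The unit balls of the spaces $H_x$ are uniformly bounded near $y_0$, because $\varphi$ is bounded above. Division by $s$ is locally continuous, so the kernels $\sum|\mu^*f_l/s|^2$ are locally bounded, uniformly in $x$. By Cauchy's estimates so are all their derivatives. We may therefore differentiate under the integral in \eqref{sigma}.
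\end{proof}

\begin{lem}\label{kahler}
Every modification is a K\"ahler foliation, and it has a basic K\"ahler form $\kappa$ with $\{\kappa\}\le\mu^*\{\omega\}$.
\end{lem}

\begin{proof}
It suffices to treat one blow-up, with centre $Z$ and exceptional divisor $E$. Take $\sigma$ as in case (b). The basic form $\gamma=dd^c\log\mu^*\sigma-[E]$ is smooth by Lemma \ref{smooth}. At a point of $Z$, the quadratic part of $\sigma$ is a positive definite Hermitian form on the normal space. So $\gamma$ is a Fubini--Study form on each fibre of $E\to Z$, and $\kappa=\mu^*\omega+\varepsilon\gamma$ is K\"ahler for small $\varepsilon>0$. The class $\{-\gamma\}$ is pseudoeffective because $\log\mu^*\sigma$ is $(-\gamma)$-psh. Tautness follows from \eqref{rummler}.
\end{proof}

\begin{prop}\label{regular}
Let $\varphi$ be basic and $\theta$-psh, and let $\varepsilon>0$. There are a modification $\mu$, a smooth closed basic form $\theta'\ge-\varepsilon\mu^*\omega$ with $\{\theta'\}\le\mu^*\{\theta\}$, and a basic $\theta'$-psh function $\psi$, such that
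$$\theta'+dd^c\psi=\mu^*(\theta+dd^c\varphi)$$
outside a divisor.
\end{prop}

\begin{proof}
Apply case (a) to $m\varphi$ and $m\theta$, obtaining $K_x$ and $\sigma_m$. The constants below do not depend on $m$.

We first recall the localization estimate
\begin{equation}\label{local}
K_x(y)\le CK_{x'}(y)\qquad\text{if }d(x,y),\ d(x',y)\le2r .
\end{equation}
Given $f\in H_x$, take a cut-off function $\zeta$ supported in $B(y,r)$ and equal to $1$ on $B(y,r/2)$. Solve $\bar\partial u=f\bar\partial\zeta$ on $B(x',3r)$ by H\"ormander's theorem, with the weight
$$m(\varphi+\rho)+2n\log|z-y|+|z|^2,\qquad dd^c\rho=\theta .$$
Then $u(y)=0$. So $\zeta f-u\in H_{x'}$ takes the value $f(y)$ at $y$ and has norm at most $C\|f\|$. This proves \eqref{local}.

Next we estimate the curvature. Let $y$ vary in $B(y_0,r/2)$, away from the zeros of $\sigma_m$, and integrate in $x$ over $B(y_0,3r/2)$. For $0<t\le1$ put $w_x=\tau(x,\cdot)^2+t$. Then
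$$w_x\,dd^c\log w_x=dd^c(\tau^2)-\frac{4\tau^2}{\tau^2+t}\,d\tau\wedge d^c\tau\ge-C\omega .$$
Since $\log K_x$ is psh, the Cauchy--Schwarz inequality gives
$$dd^c\log\int w_xK_x\ \ge\ \frac{\int w_xK_x\,dd^c\log(w_xK_x)}{\int w_xK_x}\ \ge\ -C\,\frac{\int K_x}{\int w_xK_x}\,\omega .$$
The last quotient is bounded by \eqref{local}, as $w_x(y)\ge1$ when $d(x,y)\le r/2$. Letting $t\to0$ we obtain
\begin{equation}\label{curv}
m\theta+dd^c\log\sigma_m\ge-C\omega\quad\text{on }\{\sigma_m>0\}.
\end{equation}
Also, the Ohsawa--Takegoshi theorem for extension from a point gives $K_x\ge C^{-1}e^{m(\varphi+\rho)}$, so that
\begin{equation}\label{OT}
m\varphi\le\log\sigma_m+C .
\end{equation}

Fix $m$ with $C/m\le\varepsilon$, and apply Theorem \ref{princ} to the ideal of $m\varphi$. Put
$$\theta'=\mu^*\theta+\tfrac1m\big(dd^c\log\mu^*\sigma_m-[D]\big),\qquad\psi=\mu^*\big(\varphi-\tfrac1m\log\sigma_m\big).$$
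The form $\theta'$ is smooth by Lemma \ref{smooth}, and $\theta'\ge-\varepsilon\mu^*\omega$ by \eqref{curv}. The function $\frac1m\log\mu^*\sigma_m$ is $(\mu^*\theta-\theta')$-psh, so $\{\theta'\}\le\mu^*\{\theta\}$. The required identity holds off $D$. Finally, $\psi$ is bounded above by \eqref{OT}, so it extends across $D$ as a $\theta'$-psh function.
\end{proof}

For $c>0$, we say that a positive basic $(1,1)$-current $T$ has \emph{determinant at least $c$} if
\begin{equation}\label{det}
T\wedge h^{n-1}\ge(c\,\omega^n)^{1/n}(h^n)^{1-1/n}
\end{equation}
for every Hermitian form $h$ on an open subset of a transversal. By the arithmetic-geometric mean inequality, this holds for smooth positive $T$ with $T^n\ge c\,\omega^n$. It is preserved by weak limits and by increasing $T$. From now on $\omega$ also denotes its class.

\begin{lem}\label{fujita}
If $\varphi$ is basic and $\theta$-psh and $T=\theta+dd^c\varphi$ has determinant at least $c$, then $\vol(\{\theta\}+2\varepsilon\omega)\ge c\,(\omega^n)$ for all $\varepsilon>0$.
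\end{lem}

\begin{proof}
Take $\mu,\theta',\psi$ from Proposition \ref{regular} and $\kappa$ from Lemma \ref{kahler}. The class $\beta$ of $\theta'+\varepsilon\mu^*\omega+\varepsilon\kappa$ is K\"ahler, and $\beta\le\mu^*(\{\theta\}+2\varepsilon\omega)$. Adding $dd^c\psi$ to this form gives a positive current $S\in\beta$ which dominates $\mu^*T$ outside a divisor.

For $t>0$, Theorem \ref{EK} provides a K\"ahler form $h\in\beta$ with
$$h^n=\lambda(\mu^*\omega^n+t\kappa^n),\qquad\lambda=\frac{(\beta^n)}{(\omega^n)+t(\kappa^n)} .$$
Apply \eqref{det} on the open set of full measure where $\mu$ is an isomorphism and $S\ge\mu^*T$. This gives
$$(\beta^n)=\int_{\tilde\F}S\wedge h^{n-1}\ge c^{1/n}\lambda^{1-1/n}(\omega^n).$$
Letting $t\to0$ yields $(\beta^n)\ge c\,(\omega^n)$.
\end{proof}

\section{Proof of Proposition \ref{key} and Theorem B}

\begin{lem}\label{matrix}
Let $h$ and $A$ be positive definite $(1,1)$-forms at a point of $\mathbb C^n$, and let $B\ge0$. If $A^n=h^n+nB\wedge h^{n-1}$, then
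$$n(A-B)\wedge h^{n-1}\ge A^n-nA^{n-1}\wedge B+(n-1)h^n .$$
\end{lem}

\begin{proof}
Choose a frame in which $h$ is the identity matrix, and put $b=\operatorname{tr}B$. The hypothesis reads $\det A=1+b$, and the claim is
$$\operatorname{tr}A+\det A\cdot\operatorname{tr}(A^{-1}B)\ge2b+n .$$
Let $a_1\ge\dots\ge a_n$ be the eigenvalues of $A$, and let $s=a_2\cdots a_n$. Then $a_1=(1+b)/s$ and $\det A\cdot\operatorname{tr}(A^{-1}B)\ge sb$. So the left side is at least
$$b\Big(s+\frac1s\Big)+\Big(\frac1s+a_2+\dots+a_n\Big).$$
The first bracket is at least $2$. The second is a sum of $n$ positive numbers with product one, so it is at least $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Both sides of the inequality are homogeneous of degree $n-1$ in $h$. We may thus multiply $h$ by a positive constant so that
$$\int_\F\big(h^n+nB\wedge h^{n-1}\big)=(\alpha^n).$$
By Theorem \ref{EK} there is a basic K\"ahler form $A\in\alpha$ with $A^n=h^n+nB\wedge h^{n-1}$. Integrating Lemma \ref{matrix} gives
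$$n\int_\F(A-B)\wedge h^{n-1}\ \ge\ v+(n-1)\int_\F h^n\ \ge\ n\,v^{1/n}\Big(\int_\F h^n\Big)^{1-1/n}.$$
\end{proof}

\begin{lem}\label{current}
In the situation of Proposition \ref{key}, the class $\alpha-\beta$ contains a positive current $\theta+dd^c\varphi$, with $\varphi$ basic, whose determinant is at least $c:=v/(\omega^n)$.
\end{lem}

\begin{proof}
Let $\mathcal C$ be the set of pairs $(A,\xi)$, where $A\in\alpha$ is a basic K\"ahler form and $\xi$ is a basic Hermitian form with $\xi^n\ge c\,\omega^n$. This set is convex. For a basic Hermitian form $h$, define an affine function on $\mathcal C$ by
$$\ell_h(A,\xi)=\int_\F(A-B-\xi)\wedge h^{n-1}.$$
Each $\ell_h$ is nonnegative somewhere on $\mathcal C$. Indeed, take $A$ from Proposition \ref{key} and $\xi=(c\,\omega^n/h^n)^{1/n}h$. H\"older's inequality gives
$$\int_\F\xi\wedge h^{n-1}\le v^{1/n}\Big(\int_\F h^n\Big)^{1-1/n}.$$

Choose a sequence $h_1=\omega,h_2,\dots$ which is uniformly dense among the basic Hermitian forms. We claim that for each $j$ there is $(A_j,\xi_j)\in\mathcal C$ with
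\begin{equation}\label{finite}
\ell_{h_i}(A_j,\xi_j)>-1/j\qquad(1\le i\le j).
\end{equation}
Otherwise the convex image of $\mathcal C$ in $\R^j$ can be separated from $(-1/j,\infty)^j$. This gives $t_i\ge0$, not all zero, with $\sum t_i\ell_{h_i}<0$ on $\mathcal C$. But $\sum t_ih_i^{n-1}=h^{n-1}$ for a basic Hermitian form $h$, so $\ell_h<0$ on $\mathcal C$, a contradiction.

By \eqref{finite} with $i=1$, the masses of the $\xi_j$ are bounded. Pass to a subsequence along which $\xi_j$ converges weakly to a positive current $\xi$, and the normalized potentials of $A_j$ converge in $L^1$. Then $A_j-B$ converges to a current $T=\theta+dd^c\varphi$ in $\alpha-\beta$.

The basic current $T-\xi$ has order zero and is nonnegative on every $h_i^{n-1}$, hence on every $h^{n-1}$. By Lemma \ref{test}, $T\ge\xi$. Since $\xi$ has determinant at least $c$, so does $T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
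We may assume that $v=(\alpha^n)-n(\alpha^{n-1}\cdot\beta)$ is positive. The classes $\alpha+\varepsilon\omega$ and $\beta+3\varepsilon\omega$ are K\"ahler, and the corresponding number $v_\varepsilon$ tends to $v$ as $\varepsilon\to0$. For small $\varepsilon$, Lemma \ref{current} gives a positive current in $\alpha-\beta-2\varepsilon\omega$ with determinant at least $v_\varepsilon/(\omega^n)$. By Lemma \ref{fujita}, $\vol(\alpha-\beta)\ge v_\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\appendix

\section{Differentiability, orthogonality and duality}\label{app}

\subsection{From the Morse inequality to differentiability}

We need the following properties of the volume.

\begin{enumerate}
\item[(i)] \emph{It is finite, and it is positive exactly on the big cone.} Finiteness follows from \eqref{mono}. A big class dominates a small multiple of $\omega$, so it has positive volume. Conversely, a K\"ahler class $\beta\le\mu^*\alpha$ dominates $\delta\mu^*\omega$ for some $\delta>0$, so $\alpha-\delta\omega\in\mathcal E$.

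\item[(ii)] \emph{If $\gamma\le\mu^*\alpha$, then $\vol(\gamma)\le\vol(\alpha)$.} This follows by composing modifications. If $\gamma$ is also nef, Theorem B with $\beta=0$ gives $(\gamma^n)\le\vol(\alpha)$.

\item[(iii)] \emph{The function $\vol^{1/n}$ is concave on the big cone.} Any two modifications are dominated by a third. To see this, apply Theorem \ref{princ} on the first to the successive centres of the second, and use the universal property of blow-ups. Now apply \eqref{BM} and (ii) on the common modification.
\end{enumerate}

\begin{proof}[Proof of Theorem C]
Put $P_j=\mu_{j*}(\beta_j^{n-1})$. Given a class $\gamma$, choose $H>0$ such that $H\omega-\alpha$ and $H\omega\pm\gamma$ are K\"ahler, and let $\eta_j=H\mu_j^*\omega$. The classes $\beta_j$ and $\eta_j\pm\mu_j^*\gamma$ are nef and at most $2\eta_j$. By \eqref{mono}, all their intersection numbers are bounded independently of $j$. In particular the sequence $(P_j)$ is bounded.

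For $0\le t\le1$, write
$$\beta_j+t\mu_j^*\gamma=(\beta_j+t\eta_j)-t(\eta_j-\mu_j^*\gamma).$$
Property (ii) and Theorem B give
$$\vol(\alpha+t\gamma)\ge(\beta_j^n)+nt\,P_j\cdot\gamma-Ct^2,$$
with $C$ independent of $j$. The same applies to $-\gamma$. So every limit point $P$ of $(P_j)$ satisfies
$$\vol(\alpha+t\gamma)\ge\vol(\alpha)+nt\,P\cdot\gamma-Ct^2\qquad(|t|\le1).$$

By (iii), the one-sided derivatives of the left side at $t=0$ exist, and the right derivative is at most the left one. The last inequality forces both to equal $nP\cdot\gamma$. Thus $P$ depends only on $\alpha$, and $P_j\to P$. A concave function whose directional derivatives are everywhere linear is $C^1$, so the volume is $C^1$ on the big cone. Taking $\gamma=\alpha$ and using homogeneity gives $\vol(\alpha)=P\cdot\alpha$.
\end{proof}

\subsection{From orthogonality to duality}

\begin{proof}[Proof of Theorem A]
Pseudoeffective classes pull back to pseudoeffective classes, so $\mathcal E\subset\mathcal M^\vee$. Suppose that $\gamma\in\mathcal M^\vee\setminus\mathcal E$. Since $\mathcal E$ is closed,
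$$t_0:=\inf\{t\ge0:\gamma+t\omega\in\mathcal E\}>0 .$$
For $t>t_0$ the class $\alpha=\gamma+t\omega$ is big. As $\langle\alpha^{n-1}\rangle\in\mathcal M$, Theorem C gives
$$\vol(\alpha)=\langle\alpha^{n-1}\rangle\cdot(\gamma+t\omega)\ge t_0\,\langle\alpha^{n-1}\rangle\cdot\omega .$$
Put $\delta=t_0/(2n)$ and take $\beta_j$ as in Theorem C. Then
$$\lim_j\Big[(\beta_j^n)-n\delta\,(\beta_j^{n-1}\cdot\mu_j^*\omega)\Big]\ge\tfrac12\vol(\alpha)>0 .$$
By Theorem B, $\beta_j-\delta\mu_j^*\omega$ is big for large $j$. Hence $\gamma+(t-\delta)\omega\in\mathcal E$ for every $t>t_0$, which contradicts the definition of $t_0$. So $\mathcal E=\mathcal M^\vee$. Since $\mathcal M$ is closed and convex, also $\mathcal M=\mathcal E^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Let $P$ be an interior point of $\mathcal M=\mathcal E^\vee$. The slice $S=\{\alpha\in\mathcal E:\alpha\cdot P=1\}$ is compact and contains a multiple of $\omega$. Choose $\alpha_j\to\alpha$ in $S$ with $\vol(\alpha_j)\to\sup_S\vol>0$.

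There are K\"ahler classes $\beta_j\le\mu_j^*\alpha_j$ with $(\beta_j^n)$ bounded away from zero, while $(\beta_j^{n-1}\cdot\mu_j^*\omega)$ is bounded by \eqref{mono}. Theorem B then gives a fixed $\delta>0$ with $\alpha_j-\delta\omega\in\mathcal E$. So $\alpha$ is big, and by continuity it maximizes the volume on $S$.

By Theorem C and Lagrange multipliers, $\langle\alpha^{n-1}\rangle=\lambda P$. Pairing with $\alpha$ shows that $\lambda=\vol(\alpha)>0$. The class $\lambda^{-1/(n-1)}\alpha$ is the one required.
\end{proof}

\begin{proof}[Proof of Corollary A]
Let $\dim X=n+1$ and let $\vartheta$ be the Lee form. We use the following facts from \cite{Va}. The Lee field and its rotation by $J$ are commuting real holomorphic Killing fields, and they span the canonical foliation $\F$. Up to sign, the exact form $d(J\vartheta)$ is a basic K\"ahler form $\omega$. Therefore $\chi=\pm\vartheta\wedge J\vartheta$ satisfies \eqref{rummler}, and $\F$ is a K\"ahler foliation. The sufficiency of the condition now follows from Theorem A.

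Conversely, let $T=\theta_0+dd^c\varphi_0$ be a closed positive current on $X$. Since $\omega$ is exact, the positive measure $T\wedge\omega^n$ has mass zero. So $T$ vanishes along the leaves, and by positivity its contraction with any vector field tangent to $\F$ is zero. Being closed, $T$ is basic. In particular it is invariant under the compact torus $G$ obtained as the closure of the two flows in the isometry group.

Averaging over $G$ gives $T=\theta+dd^c\varphi$ with $\theta$ and $\varphi$ invariant. Then $\varphi$ is basic, and hence so is $\theta=T-dd^c\varphi$. Thus $\theta$ is a basic representative of the Bott--Chern class of $T$. Its basic class lies in $\mathcal E$, so it is nonnegative on $\mathcal M$.
\end{proof}

\end{document}
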